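\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Pq}{\mathsf{P}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Localization of critical family trees\\ in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The family trees of a critical branching process in an i.i.d.\ random environment are listed in depth-first order, and $H_m$ denotes the generation of the $m$th individual. For general reproduction laws we prove that $H_m$ lies within a tight distance of a generation determined by the environment. The quenched law of $H_m$, together with the tree around the $m$th individual, approaches an explicit equilibrium in total variation. We deduce the scaling limit of heights and of genealogical distances, also for a tree conditioned to survive for a long time. Thus the localization found by Sinai and Golosov for random walks, which corresponds to geometric reproduction, persists without the Markov property and takes the place of Aldous' invariance principle.
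\end{abstract}

\section{Introduction}

Let $Q$ be a random probability measure on $\mathbb{N}_0=\{0,1,\dots\}$, and let the \emph{random environment} $\Pi=(Q_1,Q_2,\dots)$ consist of independent copies of $Q$. The corresponding generating functions are $f,f_1,f_2,\dots$. Given $\Pi$, each individual of generation $k-1$ produces, independently of the others, an ordered list of children whose length has law $Q_k$. Generation $0$ is an infinite row of founders, so that we obtain a forest of plane trees. If $Z_k$ is the size of generation $k$ in the first tree, then $(Z_k)$ is a branching process in random environment with $Z_0=1$. We write $\PP,\EE$ for the annealed probability and expectation, and $\Pq,\Eq$ for the quenched ones, in which $\Pi$ is fixed.

Put $X:=\log f'(1)$ and
\[
X_k:=\log f_k'(1),\qquad \eta_k:=\frac{f_k''(1)}{f_k'(1)^2},\qquad S_n:=X_1+\dots+X_n,\qquad L_{k,n}:=\min_{k\le j\le n}S_j,
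\]
with $S_0=0$ and $L_n:=L_{0,n}$. Our assumptions are those of Vatutin and Dyakonova \cite{VD}.

\medskip
\textit{Condition $A1$.} There are constants $c_n$ such that $S_n/c_n$ converges in distribution to a strictly stable law with index $\alpha\in(0,2]$ and skewness $\beta$, where $|\beta|<1$, and $\beta=0$ if $\alpha\in\{1,2\}$.

\textit{Condition $A2$.} For some $\ep>0$ and $y_0\in\mathbb{N}_0$,
\[
\EE(\log^+\zeta)^{\alpha+\ep}<\infty,\qquad\text{where }\ \zeta:=f'(1)^{-2}\sum_{y\ge y_0}y^2Q(\{y\}).
\]

Under $A1$ the walk $S$ oscillates, so the process is critical and all trees are finite. The sequence $c_n$ varies regularly with index $1/\alpha$, and $S_{[nt]}/c_n$ converges to a stable L\'evy process $(B_t,\,t\ge0)$. Let $\mathbb{P}$ be the law of $B$, and $\mathbb{P}^+$ the law of $B$ conditioned to stay nonnegative.

It is proved in \cite{VD} that, given $Z_n>0$, the number of individuals of generation $p\ll n$ with descendants in generation $n$ is described, on the logarithmic scale, by the future infimum of $B$ under $\mathbb{P}^+$. This concerns the ancestry of a single generation. Our subject is the family tree as a whole.

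List the individuals as $w_0,w_1,\dots$ in depth-first order: the trees are taken one after another, and each individual is followed by the subtrees of its children, eldest first. Let $H_i$ be the generation of $w_i$. The \emph{height process} $(H_i)$ determines the forest. For example, the most recent common ancestor of $w_i$ and $w_j$, $i<j$, lives in generation $\min_{i<l\le j}H_l-1$. For a critical Galton--Watson forest with finite variance, $H_{[mt]}/\sqrt m$ converges to a reflected Brownian motion \cite{Al,DLG}. We determine what replaces this theorem in a critical random environment.

For $m\ge2$ set $h:=\log m$ and $p=p(m):=\min\{k:c_k\ge h\}$. Then $c_p\sim h$ and $p=(\log m)^{\alpha+o(1)}$. The environment singles out three generations:
\begin{align*}
d_m&:=\min\Big\{k:\ \max_{j\le k}S_j-S_k>h+\sqrt h\Big\},\\
b_m&:=\min\Big\{k:\ S_k=\max_{j\le d_m}S_j\Big\},\\
a_m&:=\max\{k\le b_m:\ S_{b_m}-S_k\ge h\}\qquad(\max\emptyset:=0).
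\end{align*}
For $R\in\mathbb{N}_0$, the \emph{view} $\mathcal{V}_R(w)$ consists of the generation of $w$ and the ball of radius $R$ around $w$, regarded as a plane tree with a marked vertex. The equilibrium law of the view is
\[
\nu_{m,R}(\mathcal{A}):=\Big(\sum_{k=0}^{d_m}e^{S_k}\Big)^{-1}\,\Eq\sum_{w}I\{\mathcal{V}_R(w)\in\mathcal{A}\},
\]
where $w$ runs over generations $0,\dots,d_m$ of the first tree. In particular, $\nu_{m,0}$ gives generation $k\le d_m$ a weight proportional to $e^{S_k}$.

We also need a two-sided environment $(Q_k^*,\,k\in\mathbb{Z})$. A \emph{ladder block} is the string $(Q_1,\dots,Q_j)$ stopped at the first $j$ with $S_j>0$. The part $(Q^*_k,\,k\le0)$ is a concatenation of independent ladder blocks, the last of which ends at index $0$; compare \cite{Ta}. The part $(Q_k^*,\,k\ge1)$ is independent of it and is distributed as $\Pi$ with $S$ conditioned to stay nonpositive, in the sense of Doob. Let $S_0^*=0$, and let $S_k^*-S_{k-1}^*$ be the logarithm of the mean of $Q_k^*$.

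Below, $\|\cdot\|$ is the total variation distance.

\begin{theorem}\label{T1}
Assume Conditions $A1$ and $A2$. For all $R\in\mathbb{N}_0$, $\theta\in(0,1)$ and $\ep>0$, as $m\to\infty$,
\begin{equation}\label{main1}
\big\|\Pq\big(\mathcal{V}_R(w_m)\in\cdot\,\big)-\nu_{m,R}\big\|\to0
\end{equation}
and
\begin{equation}\label{main2}
\Pq\Big(\Big|\min_{\theta m\le i\le m}H_i-a_m\Big|>\ep p\Big)\to0
\end{equation}
in $\PP$-probability. Moreover, $H_m-b_m$ converges in distribution without any scaling: $\sum_je^{S_j^*}<\infty$ a.s., and
\begin{equation}\label{main3}
\lim_{m\to\infty}\PP(H_m-b_m=k)=\EE\bigg[\frac{e^{S_k^*}}{\sum_{j\in\mathbb{Z}}e^{S_j^*}}\bigg],\qquad k\in\mathbb{Z}.
\end{equation}
\end{theorem}

To describe the scaling limit, let $\fd(x):=\inf\{t:\sup_{s\le t}B_s-B_t>x\}$, and let $\fb(x)$ be the point at which $B$ attains its maximum on $[0,\fd(x)]$. Write $\fb=\fb(1)$, $\fd=\fd(1)$ and
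\[
\varphi(t):=B_\fb-\inf_{t\le s\le\fb}B_s\quad(0\le t\le\fb),\qquad \fa:=\inf\{t\ge0:\varphi(t)<1\}.
\]

\begin{corollary}\label{C2}
Assume Conditions $A1$ and $A2$. The finite-dimensional distributions of $(H_{[m^x]}/p,\ x>0)$ converge to those of $(\fb(x),\ x>0)$. For $0<\theta_1<\dots<\theta_r$, jointly in distribution,
\[
\frac{H_{[\theta_jm]}}{p}\to\fb\quad(j\le r),\qquad
\frac1p\min_{\theta_jm\le i\le\theta_{j+1}m}H_i\to\fa\quad(j<r).
\]
\end{corollary}

So the individuals $w_{[\theta_jm]}$ sit at the tips of a star with arms of length $(\fb-\fa)p$, carried by a trunk of length $\fa p$. Since $\fa<\fb$, the processes $(H_{[mt]}/p,\,t>0)$ have no locally uniform limit. If $\EE X=0$ and $\EE X^2=\sigma^2\in(0,\infty)$, then $B$ is a Brownian motion, and
\[
\frac{\sigma^2H_m}{\log^2m}\to\fb\ \text{ in distribution},\qquad \mathbb{E}\,e^{-\lambda\fb}=\frac{\tanh\sqrt{2\lambda}}{\sqrt{2\lambda}} .
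\]

The same picture holds for one tree that survives for a long time, which is the setting of \cite{VD}.

\begin{theorem}\label{T3}
Assume Conditions $A1$ and $A2$, and let $m=m(n)\to\infty$ with $p(m)/n\to0$. Then (\ref{main1}) and (\ref{main2}), with $\Pq(\,\cdot\,|Z_n>0)$ in place of $\Pq$ and the same $\nu_{m,R}$, hold in $\PP(\,\cdot\,|Z_n>0)$-probability. Under $\PP(\,\cdot\,|Z_n>0)$, the individual $w_m$ belongs to the first tree with probability tending to one, $H_m-b_m$ is tight, and the conclusions of Corollary~\ref{C2} hold with $B$ distributed according to $\mathbb{P}^+$.
\end{theorem}

Genealogies in a critical random environment have mostly been studied through reduced processes, by Borovkov and Vatutin \cite{BV}, Vatutin \cite{Va}, and Vatutin and Dyakonova \cite{VD}. The scaling limits of entire trees known to us concern environments with much weaker fluctuations. Conchon--Kerjan, Kious and Mailler \cite{CKM} obtained a Brownian height process and the continuum random tree when $f'(1)=1$ a.s. They point out that their theorem cannot be expected to hold when $X$ is nondegenerate. Blanc-Renaudie and Kammerer \cite{BK} treat varying environments in which the rescaled generation sizes converge. See \cite{BFS,MXZ} for other nearly critical models.

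When all the $Q_k$ are geometric, the contour of the forest is a reflected nearest-neighbour random walk in random environment, by a correspondence that goes back to Harris \cite{Ha}. The process $H$ is then this walk observed at its upward steps. For such walks the scale $\log^2m$ was discovered by Sinai \cite{Si}, and localization within a tight distance by Golosov \cite{Go}. The points $b_m,d_m$, the law of $\fb$ and the form of the limit in (\ref{main3}) are taken from that theory; see also \cite{GPS}.

Those proofs rely on the walk being a reversible Markov chain. For other reproduction laws the future of $H$ depends on the number of unvisited siblings of every ancestor of the current individual. It is easy to see that \emph{most} of $w_0,\dots,w_m$ live near $b_m$, but this says nothing about a prescribed one. In a forest of complete binary trees of depth $b$, for instance, most individuals live near $b$, and yet $H_i=0$ along an arithmetic progression. Conditions $A1$ and $A2$ allow $Q$ to be a point mass with positive probability, or to be always supported by the even integers.

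The main step is Lemma~\ref{Lkey}. There we freeze the forest below a generation, together with the list of families that reach $b_m$ and the list of those that do not, and use only the randomness in the way the two lists are interlaced. Repeating this step excludes the low generations stretch by stretch.

\section{Auxiliary results}

The letter $K$ stands for constants that may change from line to line. Let $V$ be the renewal function of the strict descending ladder heights of $S$, with $V(0)=1$. Let $\PP^+$ be the law under which $(Q_1,\dots,Q_n)$ has density $V(S_n)I\{L_n\ge0\}$ with respect to $\PP$, and let $\tau_n:=\min\{j:S_j=L_n\}$.

The first lemma collects known results. Part (i) is contained in \cite[Theorem 1.1, Lemma 2.1]{AGKV} and \cite[Sections 1, 2]{VD}. Part (ii) follows from \cite[Theorems 1.3, 1.4]{AGKV}, part (iii) is \cite[Lemmas 2.5, 2.7]{AGKV}, and part (iv) is proved in \cite{VDpath}.

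\begin{lemma}\label{Lknown}
Assume Conditions $A1$ and $A2$.

(i) $\PP(L_n\ge0)$ and $V(x)$ vary regularly. Both $V(c_n)\PP(L_n\ge0)$ and $\PP(Z_n>0)/\PP(L_n\ge0)$ have finite positive limits, and $\PP(L_n\ge-x)\le KV(x)\PP(L_n\ge0)$ for all $x\ge0$ and $n$.

(ii) Given $Z_n>0$, the variables $L_n$, $\tau_n$ and $\log Z_k-S_k$ are tight, for any $k=k(n)\le n$ tending to infinity.

(iii) If uniformly bounded variables $W_n=W_n(Q_1,\dots,Q_n)$ converge $\PP^+$-a.s.\ to $W$, then $\EE[W_n|L_n\ge0]\to\EE^+W$; this needs only $A1$. Also, $\sum_k\eta_{k+1}e^{-S_k}<\infty$ $\PP^+$-a.s.

(iv) Let $p\to\infty$, $p/n\to0$ and $x\ge0$. Given $L_n\ge-x$, the law of $(S_{[pt]}/c_p)$ converges to $\mathbb{P}^+$ in the Skorokhod topology. Given $Z_n>0$, the finite-dimensional distributions of $(c_p^{-1}\log Z_{[pt]})$ converge to those of $\mathbb{P}^+$.
\end{lemma}

Let $Y_{k,l}$ be the number of descendants in generation $l$ of an individual of generation $k\le l$, and put $q_{k,l}:=\Pq(Y_{k,l}>0)$. Differentiating the generating function gives $\Eq Y_{k,l}=e^{S_l-S_k}$ and
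\begin{equation}\label{defr}
r_{k,l}:=\frac{\Eq Y_{k,l}^2}{(\Eq Y_{k,l})^2}=e^{S_k-S_l}+\sum_{j=k}^{l-1}\eta_{j+1}e^{S_k-S_j}.
\end{equation}
By the Cauchy--Schwarz and Markov inequalities,
\begin{equation}\label{qr}
1/r_{k,l}\le q_{k,l}\le e^{L_{k,l}-S_k}.
\end{equation}

The next lemma is the classical extraction of a Bernoulli part \cite{Mc}.

\begin{lemma}\label{Lsmooth}
Let $J$ be a finite sum of independent integer-valued variables $J_l$, and let $g\ge1$ be an integer. Suppose that each $J_l$ takes two values at distance $g$, each with probability at least $\omega_l$. Then the laws of $J$ and $J+g$ are within total variation distance $K(\sum_l\omega_l)^{-1/2}$, where $K$ is absolute.
\end{lemma}

\textbf{Proof.} Realize $J_l$ so that, with probability $2\omega_l$, a fair coin chooses between its two values. Let $N$ be the number of coins used. Given everything except the outcomes of the coins, the distance is at most $K(1+N)^{-1/2}$. Finally, $E(1+N)^{-1}=\int_0^1Es^N\,ds\le\int_0^1e^{-(1-s)EN}ds\le1/EN$. \eop

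We now isolate the properties of the environment that will be used. For $t,u\in[0,\fb]$ put
\[
\psi(t):=B_t-\inf_{t\le s\le\fb}B_s=\varphi(t)-(B_\fb-B_t),\qquad D(u):=\sup_{u\le t\le\fb}\psi(t).
\]
A c\`adl\`ag path $B$ with $B_0=0$ is called \emph{regular} if:
\begin{itemize}
\item[(R1)] $\fd<\infty$, and $x\mapsto\fd(x)$ is continuous at $1$;
\item[(R2)] the supremum of $B$ over $[0,\fd]$ is attained at a continuity point $\fb\in(0,\fd)$, and it decreases strictly when any neighbourhood of $\fb$ is removed;
\item[(R3)] at each rational $u\in(0,\fb)$ the path is continuous, $\psi(u)>0$ and $\varphi(u)\ne1$.
\end{itemize}
For a regular path $\fd(x)>\fb$ for some $x<1$, and $B$ is continuous at $\fb$. Hence
\begin{equation}\label{Dprop}
D(0)<1,\qquad \lim_{u\uparrow\fb}D(u)=0 .
\end{equation}

\begin{lemma}\label{Lreg}
$B$ is regular almost surely under $\mathbb{P}$ and under $\mathbb{P}^+$.
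\end{lemma}

\textbf{Proof.} Both laws are self-similar. The variable $\sup_{s\le t}(B_s-B_t)$, with the supremum over all pairs $s\le t$, is positive and has a scale invariant law, so it is infinite. The monotone process $\fd(\cdot)$ has at most countably many fixed discontinuities, hence none by scaling. This gives (R1).

Under $\mathbb{P}$ the point $0$ is regular for both half-lines. By the strong Markov property and time reversal, $B$ therefore exceeds $B_t$ immediately after, and $B_{t-}$ immediately before, each jump time $t$. It also takes values on both sides of $B_u$ immediately after each fixed time $u$. Since the increments have densities, the suprema over two disjoint closed intervals with rational ends are distinct, and the supremum over one of them never differs by exactly $1$ from the infimum over the other. These facts give (R2) and (R3). They pass to $\mathbb{P}^+$, under which the increments on any $[\ep,U]\subset(0,\infty)$ have a law absolutely continuous with respect to their law under $\mathbb{P}$. \eop

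Put
\[
\omega_l:=e^{-X_l}Q_l([2,\infty))\,Q_{l+1}(\{0\}).
\]
Consider a sequence of nonrandom environments indexed by $m\to\infty$, and write $a,b,d$ for $a_m,b_m,d_m$. The sequence is \emph{admissible} if:
\begin{itemize}
\item[(E1)] $(S_{[pt]}/h,\ t\ge0)$ converges in the Skorokhod topology to a regular path $B$;
\item[(E2)] $\max_{k\le Up}\log^+\big(\eta_k/(1+e^{-X_k})\big)=o(h)$ for each integer $U$;
\item[(E3)] for all rational $0<u<v$, with $k=[up]$ and $l=[vp]$,
\[
\Pq\big(Y_{k,l}\le e^{S_l-L_{k,l}-\sqrt h}\,\big|\,Y_{k,l}>0\big)\to0;
\]
\item[(E4)] for each $k\in\mathbb{Z}$ the numbers $X_{b+k}$ and $\eta_{b+k}$ stay bounded, and
\[
\lim_{M\to\infty}\limsup_{m\to\infty}\sum_{k\le d,\ |k-b|>M}e^{S_k-S_b}=0,\qquad
\lim_{M\to\infty}\liminf_{m\to\infty}\sum_{l=b-M}^{b}\omega_l=\infty .
\]
\end{itemize}
A sequence of \emph{laws} of environments is admissible if every subsequence has a further subsequence along which environments with these laws can be coupled so as to be admissible a.s. For this it suffices to check (E1) in distribution and (E2)--(E4) in probability, with boundedness read as tightness. Indeed, one applies Skorokhod's representation theorem to the countably many variables that occur in (E1)--(E4), notes that the two sums in (E4) are monotone in $M$, and then samples each environment from its conditional law given these variables.

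\begin{lemma}\label{Ladm}
Under Conditions $A1$ and $A2$, the constant sequence of laws $\PP$ is admissible. Moreover, $\nu_{m,0}(\{b_m+k\})$ converges in distribution to $e^{S_k^*}/\sum_je^{S_j^*}$, and the last sum is finite a.s.
\end{lemma}

\textbf{Proof.} (E1) follows from $A1$ and Lemma~\ref{Lreg}. Let $\zeta_k$ be the value of $\zeta$ for $Q_k$. Then $\eta_k\le\zeta_k+y_0e^{-X_k}$, and $p\,\PP(\log\zeta>\delta c_p)\to0$ for each $\delta>0$ by $A2$. This proves (E2).

In (E3) we may shift the environment so that $k=0$. Let $\tau=\tau_l$. On $\{Y_{0,l}>0\}$, keep only the first individual of generation $\tau$ that has descendants in generation $l$. This bounds the probability in (E3) by
\begin{equation}\label{E3b}
r_{\tau,l}\ \Pq\big(0<Y_{\tau,l}\le e^{S_l-S_\tau-\sqrt h}\big).
\end{equation}
Given $\tau=l-n$, the string $(Q_{\tau+1},\dots,Q_l)$ has the law of $(Q_1,\dots,Q_n)$ given $L_n\ge0$. By Lemma~\ref{Lknown}(iii), $r_{0,n}$ is tight under these conditional laws, so the first factor in (\ref{E3b}) is tight. By Lemma~\ref{Lknown}(i),(ii), the expectation of the second factor is at most
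\[
K\sup_n\PP\big(\log Z_n-S_n\le-\sqrt h\,\big|\,Z_n>0\big)\to0 .
\]

For (E4), cut $\Pi$ into ladder blocks. The time $b$ is the start of the first block whose depth exceeds $h+\sqrt h$. The number of earlier blocks tends to infinity in probability. Given their number, they are independent, and each is conditioned on an event whose probability tends to one. After $b$ we see an independent environment whose walk is conditioned to go below $-h-\sqrt h$ before becoming positive.

By an argument of Bertoin and Doney \cite{BD}, any fixed number of initial terms of this last environment converge in total variation to those of $(Q_k^*,\,k\ge1)$. We recall the argument for the mirror image. Splitting at the descending ladder epochs shows that the probability of exceeding a high level before entering $(-\infty,0)$, starting from $x\geq0$, is asymptotically at least $V(x)$ times the same probability starting from $0$. So the lower limit of the conditional density of the first $k$ terms is at least $V(S_k)I\{L_k\ge0\}$, which integrates to one.

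Thus each finite window of $(Q_{b+k})$ converges in total variation to the same window of $(Q_k^*)$. A ladder block ends with a law of mean greater than one. With positive probability the next block begins with a law of mean less than one, and then $\omega_l>0$ at the junction. The values at every second junction are i.i.d., so $\sum_{l\le0}\omega_l=\infty$ a.s.\ in the environment $Q^*$.

It remains to treat the first sum in (E4). By duality, $\sum_k\PP(S_k\in dx,L_k\ge0)$ is a renewal measure. Hence
\[
\EE^+\sum_ke^{-S_k}=\sum_k\EE\big[e^{-S_k}V(S_k);L_k\ge0\big]<\infty,
\]
and Lemma~\ref{Lknown}(iii) gives
\begin{equation}\label{tail}
\lim_{M\to\infty}\sup_n\EE\Big[1\wedge\sum_{M<k\le n}e^{-S_k}\,\Big|\,L_n\ge0\Big]=0 .
\end{equation}
The same holds for $-S$. It also holds for conditioning on $S_1,\dots,S_n>0$, an event of probability at least $\PP(X>0)\PP(L_n\ge0)$.

By (E1) there is a finite set of numbers $v$ such that, with probability as close to one as we wish, for one of them $b$ is the first point of maximum of $S$ on $[0,vp]$ and the terms with $vp<k\le d$ have a vanishing sum. Given that the first maximum on $[0,vp]$ is at $j$, the sequences $(S_j-S_{j-k})$ and $(S_j-S_{j+k})$ are conditioned walks of the kinds just considered. So (\ref{tail}) completes the proof of (E4). This estimate and the convergence of windows also give the second assertion of the lemma. \eop

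\begin{lemma}\label{Lcond}
Under the assumptions of Theorem~\ref{T3}, the laws of $\Pi$ given $Z_n>0$ are admissible, and the limit in (E1) has law $\mathbb{P}^+$. Moreover, under these laws,
\begin{equation}\label{E5}
1/q_{0,n}\ \text{ is tight},\qquad q_{0,[\sqrt p]}-q_{0,n}\to0\ \text{ in probability}.
\end{equation}
\end{lemma}

\textbf{Proof.} On $\{L_n\ge-x\}$ the measure $\PP(\,\cdot\,|Z_n>0)$ is bounded by a constant multiple of $\PP(\,\cdot\,|L_n\ge-x)$. By Lemma~\ref{Lknown}(ii),(iv), the rescaled walk is therefore tight, and its finite-dimensional limits are those of $c_p^{-1}\log Z_{[pt]}$. This proves (E1).

Given $Z_n>0$, the time $\tau_n$ is tight. On $\{\tau_n=k\}$ our measure is bounded by a multiple of $\PP(\,\cdot\,|L_{k,n}\ge S_k)$. Under the latter, Lemma~\ref{Lknown}(iii) shows that $r_{k,n}$ is tight and that $q_{k,[\sqrt p]}-q_{k,n}\to0$ in probability, while $Q_1,\dots,Q_k$ keep their original law. Hence $r_{0,n}$ is tight given $Z_n>0$. Now (\ref{E5}) follows from (\ref{qr}) and
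\[
0\le q_{0,[\sqrt p]}-q_{0,n}\le e^{S_k}\big(q_{k,[\sqrt p]}-q_{k,n}\big).
\]

Fix $0<\ep<U$, and let $A$ be an event determined by the $Q_k$ with $\ep p<k\le Up$. For fixed $x,N>0$ and large $n$, independence and Lemma~\ref{Lknown}(i) yield
\begin{align*}
&\PP(A,\ L_n\ge-x,\ S_{[Up]}\le Nc_p)\\
&\qquad\le\PP(L_{[\ep p]}\ge-x)\,\PP(A)\,\PP(L_{n-[Up]}\ge-x-Nc_p)\le K\,\PP(A)\,\PP(Z_n>0).
\end{align*}
Consequently, for each $\delta>0$ there is $K$ such that, for large $n$ and all such $A$,
\begin{equation}\label{contig}
\PP(A\,|\,Z_n>0)\le K\,\PP(A)+\delta .
\end{equation}
This transfers (E3) from Lemma~\ref{Ladm}, as well as (E2) for $k>\ep p$. For $k\le\ep p$ use $\eta_k\le r_{0,n}e^{S_{k-1}}$ and (E1), and let $\ep\downarrow0$.

If $\ep$ is small and $U$ is large, then with conditional probability close to one we have $\max_{k\le\ep p}S_k\le h/2$, $L_n\ge-h/2$ and $d\le Up/2$. On this event, deleting the first $[\ep p]$ terms of the environment merely shifts $b$ and $d$ by $[\ep p]$, and the deleted terms contribute $o(1)$ to the first sum in (E4). So (\ref{contig}) transfers (E4) too. \eop

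\section{Height processes}

In Lemmas \ref{Lren}--\ref{Leq} an admissible sequence of nonrandom environments is fixed, and constants may depend on it. A quantity is called \emph{negligible} if it is $O(m^{-\kappa})$ for some $\kappa>0$. Recall that $p=m^{o(1)}$. For $k\le b$ write
\[
q_k:=q_{k,b},\qquad r_k:=r_{k,b},\qquad \mu_k:=e^{S_b-S_k},\qquad F_k:=\mu_kr_k .
\]
Up to a factor $m^{o(1)}$, the number $F_k$ is the size of a family that starts in generation $k$ and reaches generation $b$.

By (E1), $(a,b,d)/p\to(\fa,\fb,\fd)$. By (E1) and (E4), for each $\ep>0$,
\begin{equation}\label{far}
\sum_{k\le d}e^{S_k-S_b}\le K,\qquad \sum_{k\le d,\ |k-b|\ge\ep p}e^{S_k-S_b}\ \text{ is negligible}.
\end{equation}
By (E2), (\ref{defr}) and (\ref{qr}), uniformly in $k\le l\le d$,
\begin{equation}\label{rlog}
r_{k,l}=m^{o(1)}e^{S_k-L_{k,l}},\qquad 1\le q_{k,l}\,r_{k,l}\le m^{o(1)} .
\end{equation}
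Hence, for rational $u\in[0,\fb)$ and $k=[up]$,
\begin{equation}\label{expo}
r_k=m^{\psi(u)+o(1)},\qquad F_k=m^{\varphi(u)+o(1)},\qquad \sum_{l=k}^{b-1}r_l\le m^{D(u)+o(1)} .
\end{equation}

If one of $w_0,\dots,w_m$ belongs to generation $d$, then one of the first $m+1$ individuals of generation $b$ has a descendant there. The probability of this is at most $(m+1)e^{S_d-S_b}\le2e^{-\sqrt h}$. We therefore \emph{delete all generations above $d$} from now on.

Let $T^k_1,T^k_2,\dots$ be the subtrees rooted in generation $k$, in their order of appearance. We call them \emph{$k$-families}. They are independent copies of a tree $T^k$, and they are independent of the $\sigma$-algebra $\mathcal{G}_k$ generated by generations $0,\dots,k$ of the forest. The root of $T_j^k$ has index
\begin{equation}\label{root}
\beta_j+|T_1^k|+\dots+|T_{j-1}^k|,
\end{equation}
where $|\cdot|$ is the number of individuals, and $\beta_j$ counts the individuals of generations less than $k$ that precede this root. The sequence $(\beta_j)$ is nondecreasing and $\mathcal{G}_k$-measurable.

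By (\ref{root}), the event that $T^k_j$ is rooted at $w_i$ is determined by $\mathcal{G}_k$ and $T_1^k,\dots,T^k_{j-1}$. This gives the following \emph{renewal property}: given $\mathcal{G}_k$ and the $k$-families rooted before a fixed index, the later $k$-families are independent copies of $T^k$.

For $w\in T^k$ let $J(w)$ be its depth-first index within $T^k$, the root having index $0$. Let $\iota_N$ be the index in the forest of the $(N+1)$th individual of generation $b$.

\begin{lemma}\label{Lren}
(i) Let $E\in\mathcal{G}_k$, and let $\mathcal{A}$ be a set of trees with a marked vertex. The probability that $E$ occurs and $w_i$ lies in a $k$-family which, with $w_i$ marked, belongs to $\mathcal{A}$ equals
\begin{equation}\label{ident}
\Eq\sum_{w\in T^k}\pi\big(i-J(w)\big)I\{(T^k,w)\in\mathcal{A}\},
\end{equation}
where $\pi(j):=\Pq(H_j=k,\,E)$ for $j\ge0$, and $\pi(j):=0$ for $j<0$. In particular,
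\begin{equation}\label{above}
\Pq(H_i=l)\le e^{S_l-S_b},\qquad b\le l\le d .
\end{equation}

(ii) For $k<b$ and any set $\Delta$ of $t$ consecutive integers,
\begin{equation}\label{window}
\sum_{i\in\Delta}\Pq(H_i=k)\le\frac t{\mu_k}+r_k=\frac{t+F_k}{\mu_k} .
\end{equation}

(iii) $\Eq\,\iota_N\le KN+o(m)$, uniformly in $N\ge0$.
\end{lemma}

\textbf{Proof.} For (\ref{ident}), sum over the index of the root of the family and use the renewal property. Taking $k=b$ and using $\pi\le1$ gives (\ref{above}).

Consider a random walk whose steps are independent copies of $Y_{k,b}$. By Wald's identity and Lorden's inequality \cite{Lo}, which bounds the mean overshoot by $\Eq Y_{k,b}^2/\Eq Y_{k,b}$, the expected number of steps needed to exceed $t\ge0$ is at most $t/\mu_k+r_k$. A $k$-family has at least as many members as it has in generation $b$. So the renewal property at the left end of $\Delta$ gives (ii).

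For $k<b$, the same bound shows that on average at most $N/\mu_k+r_k$ individuals of generation $k$ precede $w_{\iota_N}$. Its other predecessors form the first $N$ of the $b$-families. Now (iii) follows from (\ref{far}), (\ref{expo}) and $D(0)<1$. \eop

A $k$-family is \emph{fertile} if it reaches generation $b$, and \emph{sterile} otherwise.

\begin{lemma}\label{Lfam}
Let $v\in(0,\fb)$ be rational, $k=[vp]$, $\delta>0$ and $y=\lceil F_km^\delta\rceil$. Then
\[
\mu_k^{-1}\,\Eq\big[|T^k|;\ T^k\text{ is sterile}\big]
\]
and
\[
\sup_i\Pq(w_i\text{ lies in a $k$-family of size greater than }y)
\]
are negligible.
\end{lemma}

\textbf{Proof.} The first expectation equals $\sum_{l=k}^{b-1}\Eq[Y_{k,l}(1-q_l)^{Y_{k,l}}]$. Its $l$th term is at most $\mu_ke^{S_l-S_b}$, and also at most $1/q_l\le r_l$. We have $\mu_k=m^{B_\fb-B_v+o(1)}$, and by (\ref{Dprop}) there is a rational $v'\in(v,\fb)$ with $D(v')<B_\fb-B_v$. Use the first bound and (\ref{far}) for $l<[v'p]$, and the second bound and (\ref{expo}) for the other $l$.

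Next let $\xi=|T^k|$, so that $\Eq\xi\le K\mu_k$ by (\ref{far}). Since $B$ is continuous at $\fb$ and $B_v<B_\fb$, there is $\ep>0$ such that $L_{k,l}\ge L_{k,b}$ for $k\le l\le b+\ep p$ and large $m$. For these $l$, (\ref{rlog}) gives $\Eq Y_{k,l}^2\le m^{o(1)}\mu_kF_k$. By the Cauchy--Schwarz and Markov inequalities,
\[
\Eq[\xi;\xi>y]\le m^{o(1)}(\mu_kF_k)^{1/2}\Big(\frac{K\mu_k}{y}\Big)^{1/2}+\mu_k\sum_{b+\ep p<l\le d}e^{S_l-S_b}.
\]
Thus $\Eq[\xi;\xi>y]/\mu_k$ is negligible. By (\ref{ident}), the probability in the lemma equals $\sum_{j\le i}\Pq(H_{i-j}=k)\Pq(\xi>\max(j,y))$. Split the range of $j\geq0$ into intervals of length $y$ and apply (\ref{window}). The sum is at most
\[
\frac{2y}{\mu_k}\Big(\Pq(\xi>y)+\sum_{s\ge1}\Pq(\xi>sy)\Big)\le\frac{4}{\mu_k}\Eq[\xi;\xi>y].
\]
\eop

\begin{lemma}\label{Lmrca}
For each $\theta\in(0,1)$, $\ p^{-1}\min_{\theta m\le i\le m}H_i\to\fa$ in probability.
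\end{lemma}

\textbf{Proof.} Let $u\in(0,\fa)$ be rational. Then $\varphi(u)>1$ by (R3), so there is a rational $v\in(u,\fb)$ with $B_v-\inf_{[u,v]}B>1$. By (E3), the first $[up]$-family that reaches generation $[vp]$ has more than $m$ members with probability tending to one. Its root has index at most $\iota_0$, which is $o(m)$ in probability by Lemma~\ref{Lren}(iii). With probability tending to one, this family therefore contains all $w_i$ with $\theta m\le i\le m$. This gives the lower bound.

Now let $v\in(\fa,\fb)$ be rational. Then $\varphi(v)<1$, so in Lemma~\ref{Lfam} we can choose $\delta$ with $y=o(m)$. With probability tending to one, some of $w_{m-y},\dots,w_m$ then has generation at most $[vp]$. \eop

We say that a rational $u\in[0,\fb)$ is \emph{cleared} if there are $\ep\in(0,1)$ and events $G_m$ with $\Pq(G_m)\to1$ such that
\begin{equation}\label{cleared}
\max_{(1-\ep)m\le i\le m}\Pq\big(H_i<[up],\ G_m\big)\quad\text{is negligible}.
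\end{equation}
If $u$ is cleared, so is every smaller nonnegative rational. The point $0$ is cleared. By Lemma~\ref{Lmrca}, so is every rational $u<\fa$, with $G_m=\{\min_{m/2\le i\le m}H_i\ge[up]\}$.

\begin{lemma}\label{Lkey}
Let $u<v<\fb$ be rational. If $u$ is cleared and $D(u)<\varphi(v)<1$, then $v$ is cleared.
\end{lemma}

\textbf{Proof.} Let $k=[vp]$, and drop the index $k$ from $q_k,\mu_k,F_k$. Since $\psi(v)>0$, we have $q\le1/2$ for large $m$. Take $\ep$ and $G_m$ from (\ref{cleared}). By (\ref{far}), (\ref{expo}), Lemma~\ref{Lfam} and the assumptions, there is $\kappa>0$ such that, for large $m$, the maximum in (\ref{cleared}) and each of
\[
\sum_{l<k}\frac1{\mu_l},\qquad \frac1F\sum_{l=[up]}^{k-1}r_l,\qquad \frac1\mu\Eq\big[|T^k|;\ T^k\text{ is sterile}\big],\qquad \frac Fm
\]
are at most $m^{-\kappa}$. Put $\delta=\kappa/4$ and
\[
z=Fm^{-\delta},\qquad y=\lceil Fm^{\delta}\rceil,\qquad t=\lceil Fm^{2\delta}\rceil,\qquad N=[m^\delta].
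\]
Fix $i\in[(1-\ep/2)m,m]$ and let $s=i-t$. Since $t=o(m)$, we have $s\ge(1-\ep)m$ for large $m$. All estimates below are uniform in $i$.

Let $\sigma$ be the number of $k$-families rooted before the index $s$, and let $A$ be their total size. Let $s'$ be the first index not less than $s$ that lies in none of them. Call the later $k$-families \emph{new}. By the renewal property they are independent copies of $T^k$, independent of $\mathcal{G}_k$ and of the first $\sigma$ families.

We generate the new families from three independent sequences: an i.i.d.\ list of fertile trees, an i.i.d.\ list of sterile trees, and Bernoulli marks with parameter $q$. Each mark tells us from which list the next unused tree is taken. Let $C_j$ be the total size of the first $j$ trees in the fertile list, and $C'_j$ that of the first $j$ trees in the sterile list.

\emph{Step 1: three exceptional events.} The event $\{s'>s+y\}$ has negligible probability by Lemma~\ref{Lfam}. So has $\{C_N>t/2\}$, because
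\[
\Eq C_N\le N\,\Eq|T^k|/q\le KN\mu r_k=KNF .
\]
Let $W$ be the number of indices $j\in[s,i]$ with $H_j<k$, plus the total size of the sterile $k$-families rooted in $[s,i]$. We apply (\ref{cleared}) to the generations below $[up]$, and (\ref{window}) to the generations $[up],\dots,k$. This gives
\[
\Eq[W;G_m]\le(t+1)m^{-\kappa}+2(t+1+F)m^{-\kappa}\le Kzm^{-\delta}.
\]
So $G_m\cap\{W>z\}$ has negligible probability as well. It remains to estimate the probability of
\[
\Gamma:=\{H_i<k,\ \ s'\le s+y,\ \ C_N\le t/2,\ \ W\le z\}.
\]

\emph{Step 2: few values are possible for the number of fertile families.} Suppose that $\Gamma$ occurs. Let $j$ and $j'$ be the numbers of new fertile and new sterile families rooted before $i$. They are all completed before $i$, since $H_i<k$. Hence $0\le i-s'-C_j\le W\le z$. In particular $C_j\ge t-y-z>t/2$ for large $m$, so that $j>N$. Thus $j$ belongs to the set
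\[
\mathcal{J}:=\{j>N:\ i-s'-z\le C_j\le i-s'\},
\]
which does not depend on the marks.

Once the walk $(C_j)$ is in an interval of length $z$, any step greater than $z$ takes it out for good. So $\Eq|\mathcal{J}|\le1/\Pq(C_1>z)$. The variable $C_1$ dominates $Y_{k,b}$ conditioned to be positive. The latter has mean $\mu/q$ and second moment $\mu^2r_k/q$. By (\ref{rlog}), $\mu/q=Fm^{o(1)}\ge2z$. The Paley--Zygmund inequality now gives
\begin{equation}\label{cand}
\Eq|\mathcal{J}|\le4qr_k\le m^{o(1)} .
\end{equation}

\emph{Step 3: $j$ determines $j'$.} The individual $w_i$ lies between the $k$-families with numbers $\sigma+j+j'$ and $\sigma+j+j'+1$. In the notation of (\ref{root}) this means that
\[
i-A-C_j\in\big[\,C'_{j'}+\beta_{\sigma+j+j'},\ \ C'_{j'}+\beta_{\sigma+j+j'+1}\big).
\]
For fixed $j$ these intervals are disjoint for different $j'$, because $C'$ and $\beta$ are nondecreasing. So at most one value $j'=j'(j)$ is possible, and it does not depend on the marks.

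Consequently, $\Gamma$ implies that for some $j\in\mathcal{J}$ exactly $j$ of the first $j+j'(j)$ marks are fertile. A binomial variable with parameters $n$ and $q\le1/2$ takes the value $j\ge1$ with probability at most $Kj^{-1/2}$, whatever $n$ is. This follows from Chebyshev's inequality if $nq<j/2$, and from the usual bound on the largest binomial probability otherwise. Conditioning on everything except the marks and using (\ref{cand}), we get
\[
\Pq(\Gamma)\le KN^{-1/2}\,\Eq|\mathcal{J}|\le m^{-\delta/2+o(1)} .
\]
Hence (\ref{cleared}) holds for $v$, with $\ep/2$ and the same events $G_m$. \eop

\begin{lemma}\label{Lall}
For each $u<\fb$, $\ \Pq(H_m<[up])\to0$.
\end{lemma}

\textbf{Proof.} Let $u_*\ge\fa$ be the supremum of the cleared points. It suffices to show that $u_*=\fb$. Suppose that $u_*<\fb$, so that $\varphi(u_*)>0$.

For $t\in[u_*,\fb]$ we have $\psi(t)\le\varphi(u_*)-(B_\fb-B_t)$. Using (R2) away from $\fb$ and (\ref{Dprop}) near $\fb$, we obtain $D(u_*)<\varphi(u_*)$. If $u_*>0$, then also
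\[
\lim_{t\uparrow u_*}\psi(t)=\Big(B_{u_*-}-\inf_{[u_*,\fb]}B\Big)^+<\varphi(u_*),
\]
since $B_{u_*-}<B_\fb$. So there is a cleared $u\le u_*$ with $D(u)<\varphi(u_*)$; if $u_*=0$ we take $u=0$.

The function $\varphi$ is right-continuous, and it is less than $1$ on $(\fa,\fb]$. Hence there is a rational $v\in(u_*,\fb)$ with $D(u)<\varphi(v)<1$. By Lemma~\ref{Lkey}, $v$ is cleared. This contradicts the choice of $u_*$. \eop

Lemma~\ref{Lall}, (\ref{above}) and (\ref{far}) show that $H_m-b=o(p)$ in probability. To reach a tight distance we need some invariance in time.

\begin{lemma}\label{Lshift}
Every subsequence of $m$ has a further subsequence for which there is an integer $g\ge1$ such that
\[
\Pq(H_i\in\mathcal{K},\,E)-\Pq(H_{i-jg}\in\mathcal{K},\,E)\to0
\]
uniformly in $i\in[3m/4,m]$, $0\le j\le m^{1/4}$, $\mathcal{K}\subset\mathbb{N}_0$ and $E\in\mathcal{G}_b$.
\end{lemma}

\textbf{Proof.} By (\ref{far}), $|T^b|$ has bounded mean, so its law converges along a subsequence. For each fixed $l$, $\Pq(|T^b|>l)\ge1/r_{b,b+l}$, which is bounded away from zero by (E4). The limit law thus has unbounded support. Let $g$ be the distance between two of its atoms.

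Let $N=[m^{3/4}]$ and $A=|T^b_1|+\dots+|T^b_N|$. By Lemma~\ref{Lsmooth}, the laws of $A$ and $A+jg$ are within distance $KjN^{-1/2}$. The event $E$, the number $\iota_N-A$ and the sequence $(H_{\iota_N+l},\,l\ge0)$ are determined by $\mathcal{G}_b$ and $T^b_{N+1},T^b_{N+2},\dots$, so they are jointly independent of $A$. The event $\{\iota_N\le i,\,H_i\in\mathcal{K}\}\cap E$ is a function of these objects and of $i-A$. The absolute value of the difference in the lemma is therefore at most
\[
Km^{1/4}N^{-1/2}+\Pq(\iota_N>m/2),
\]
which tends to zero by Lemma~\ref{Lren}(iii). \eop

\begin{lemma}\label{Leq}
Let $E_m\in\mathcal{G}_{[\sqrt p]}$ and $\liminf\Pq(E_m)>0$. Then, for each $R$,
\[
\big\|\Pq\big(\mathcal{V}_R(w_m)\in\cdot\,\big|\,E_m\big)-\nu_{m,R}\big\|\to0 .
\]
\end{lemma}

\textbf{Proof.} We may work along a subsequence as in Lemma~\ref{Lshift}.

\emph{Step 1: tightness.} Choose a rational $u<\fb$ with $D(u)<1/4$, and let $t=[m^{1/4}]$. Average Lemma~\ref{Lshift} over $0\le j<t$, and then apply (\ref{window}) and (\ref{expo}):
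\begin{align*}
\Pq([up]\le H_m<b-M)&\le\frac1t\sum_{m-tg<i\le m}\Pq([up]\le H_i<b-M)+o(1)\\
&\le g\sum_{k<b-M}e^{S_k-S_b}+\frac{m^{D(u)+o(1)}}{t}+o(1).
\end{align*}
Together with Lemma~\ref{Lall}, (\ref{above}) and (E4), this shows that $H_m-b$ is tight.

Fix a small $\ep>0$. Choose $M$ so that, for large $m$, both measures in the lemma give mass at least $1-\ep$ to the generations $k$ with $|k-b|\le M$. Views from these generations are not affected by the deletion of the generations above $d$.

\emph{Step 2: identification.} Let $k_0=b-M_1$, where $M_1>M+R$ will be chosen below, and let $|k-b|\le M$. Put $\pi(i)=\Pq(H_i=k_0\,|\,E_m)$. Define a probability measure on marked trees by
\[
\widehat\Pq_k(\mathcal{A}):=e^{S_{k_0}-S_k}\,\Eq\sum_{w}I\{(T^{k_0},w)\in\mathcal{A}\},
\]
where $w$ runs over the members of $T^{k_0}$ in generation $k$. By (\ref{ident}), for any set $\mathcal{A}$ of views from generation $k$,
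\begin{equation}\label{spine}
\Pq(\mathcal{V}_R(w_m)\in\mathcal{A}\,|\,E_m)=e^{S_k-S_{k_0}}\,\widehat\Eq_k\big[\pi(m-J(w));\ \mathcal{V}_R(w)\in\mathcal{A}\big].
\end{equation}

The measure $\widehat\Pq_k$ is the usual size-biased law \cite{LPP}. Under it, independently for $k_0<l\le k$, the ancestor of $w$ in generation $l$ has a uniform position in a brood of size-biased size. So it has $j$ elder siblings with probability $e^{-X_l}Q_l((j,\infty))$. The siblings, and $w$ itself, found independent ordinary families. Thus
\[
J(w)=\sum_{l=k_0+1}^kJ_l,
\]
where $J_l-1$ is the total size of the families of these elder siblings. The $J_l$ are independent, and
\[
\widehat\Eq_kJ_l=1+\tfrac12\eta_le^{X_l}\,\Eq|T^l|,\qquad \widehat\Pq_k(J_l=1)\ge\widehat\Pq_k(J_l=2)=\omega_l .
\]
For fixed $M_1$, (E4) and (\ref{far}) show that $J(w)$ is tight and that $e^{S_k-S_{k_0}}$ is bounded. By Lemma~\ref{Lshift} we may therefore replace $J(w)$ in (\ref{spine}) by its residue modulo $g$. The error is $o(1)$, uniformly in $\mathcal{A}$.

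The sum $J':=\sum_{k_0<l\le k-R}J_l$ is independent of the pair $(J(w)-J',\mathcal{V}_R(w))$. By Lemma~\ref{Lsmooth} and (E4), the laws of $J'$ and $J'+1$ are as close as we wish when $M_1$ and then $m$ are large. We fix $M_1$ so that each residue of $J'$ modulo $g$ has probability between $(1-\ep)/g$ and $(1+\ep)/g$. Since $k_0\le k-R$,
\[
\nu_{m,R}(\mathcal{A})=e^{S_k}\,\widehat\Pq_k(\mathcal{V}_R(w)\in\mathcal{A})\Big/\sum_{l\le d}e^{S_l}.
\]
Hence (\ref{spine}) gives
\begin{equation}\label{prop}
\big|\Pq(\mathcal{V}_R(w_m)\in\mathcal{A}\,|\,E_m)-\gamma_m\nu_{m,R}(\mathcal{A})\big|\le\ep\gamma_m\nu_{m,R}(\mathcal{A})+o(1),
\end{equation}
where
\[
\gamma_m:=\frac1g\sum_{j=0}^{g-1}\pi(m-j)\sum_{l\le d}e^{S_l-S_{k_0}}
\]
depends neither on $k$ nor on $\mathcal{A}$. Take for $\mathcal{A}$ all views from generation $k$, and sum over $|k-b|\le M$. By the choice of $M$ we get $\limsup|\gamma_m-1|\le K\ep$, with an absolute constant $K$. Now (\ref{prop}) shows that the upper limit of the distance in the lemma is at most $K\ep$. Since $\ep$ is arbitrary, the lemma follows. \eop

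\textbf{Proof of Theorem \ref{T1}.} By Lemma~\ref{Ladm}, every subsequence has a further subsequence along which copies of $\Pi$ can be coupled to be admissible a.s. In this coupling, Lemma~\ref{Leq} with $E_m$ the sure event gives (\ref{main1}) almost surely. Lemma~\ref{Lmrca} and $a/p\to\fa$ give (\ref{main2}) almost surely. The left-hand sides of (\ref{main1}) and (\ref{main2}) are functions of the environment, so they converge to zero in $\PP$-probability. Relation (\ref{main3}) follows from (\ref{main1}) with $R=0$, the second assertion of Lemma~\ref{Ladm} and bounded convergence. \eop

\textbf{Proof of Corollary \ref{C2}.} Apply Theorem~\ref{T1} with $[m^x]$ and $[\theta_jm]$ in place of $m$. Up to errors that are $o(p)$ in probability, the heights can be replaced by the corresponding points $b$, and the minima by the corresponding points $a$. By Lemma~\ref{Lreg} and scaling, $B/x$ is a.s.\ regular for each fixed $x>0$. The convergence of $S_{[pt]}/h$ to $B$ therefore implies the joint convergence
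\[
b_{[m^x]}/p\to\fb(x),\qquad b_{[\theta_jm]}/p\to\fb,\qquad a_{[\theta_jm]}/p\to\fa .
\]
\eop

\textbf{Proof of Theorem \ref{T3}.} Use Lemma~\ref{Lcond} in place of Lemma~\ref{Ladm}, and include the two variables of (\ref{E5}) in the coupling. Let $E_m=\{Z_{[\sqrt p]}>0\}$. This event belongs to $\mathcal{G}_{[\sqrt p]}$ and contains $\{Z_n>0\}$. Almost surely in the coupling,
\[
\liminf\Pq(Z_n>0)>0,\qquad \Pq(E_m)-\Pq(Z_n>0)\to0 .
\]
So the laws of the whole forest under $\Pq(\,\cdot\,|Z_n>0)$ and under $\Pq(\,\cdot\,|E_m)$ merge in total variation. Lemmas \ref{Leq} and \ref{Lmrca} now give the conditional versions of (\ref{main1}) and (\ref{main2}), and (E4) gives the tightness of $H_m-b_m$. The proof of Corollary~\ref{C2} applies without change, the limit in (E1) having law $\mathbb{P}^+$.

Finally, by Lemma~\ref{Lknown}(iv),
\[
\liminf_{n\to\infty}\PP(Z_{[Up]}>m\,|\,Z_n>0)\ge\mathbb{P}^+(B_U>1),
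\]
and the right-hand side tends to one as $U\to\infty$. Hence $w_m$ belongs to the first tree with conditional probability tending to one. \eop

\begin{thebibliography}{99}

\bibitem{AGKV} V.I. Afanasyev, J. Geiger, G. Kersting, V.A. Vatutin, Criticality for branching processes in random environment. \textit{Ann. Probab.} 33 (2005), 645--673.

\bibitem{Al} D. Aldous, The continuum random tree III. \textit{Ann. Probab.} 21 (1993), 248--289.

\bibitem{BD} J. Bertoin, R.A. Doney, On conditioning a random walk to stay nonnegative. \textit{Ann. Probab.} 22 (1994), 2152--2167.

\bibitem{BK} A. Blanc-Renaudie, E. Kammerer, Scaling limit of trees with vertices of fixed degrees and heights. arXiv:2409.12897.

\bibitem{BFS} F. Boenkost, F. Foutel-Rodier, E. Schertzer, The genealogy of nearly critical branching processes in varying environment. arXiv:2207.11612.

\bibitem{BV} K.A. Borovkov, V.A. Vatutin, Reduced critical branching processes in random environment. \textit{Stochastic Process. Appl.} 71 (1997), 225--240.

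\bibitem{CKM} G. Conchon--Kerjan, D. Kious, C. Mailler, Scaling limit of critical random trees in random environment. arXiv:2209.11130.

\bibitem{DLG} T. Duquesne, J.-F. Le Gall, Random trees, L\'evy processes and spatial branching processes. \textit{Ast\'erisque} 281 (2002).

\bibitem{GPS} N. Gantert, Y. Peres, Z. Shi, The infinite valley for a recurrent random walk in random environment. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 525--536.

\bibitem{Go} A.O. Golosov, Localization of random walks in one-dimensional random environments. \textit{Comm. Math. Phys.} 92 (1984), 491--506.

\bibitem{Ha} T.E. Harris, First passage and recurrence distributions. \textit{Trans. Amer. Math. Soc.} 73 (1952), 471--486.

\bibitem{Lo} G. Lorden, On excess over the boundary. \textit{Ann. Math. Statist.} 41 (1970), 520--527.

\bibitem{LPP} R. Lyons, R. Pemantle, Y. Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \textit{Ann. Probab.} 23 (1995), 1125--1138.

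\bibitem{Mc} D.R. McDonald, On local limit theorem for integer-valued random variables. \textit{Theory Probab. Appl.} 24 (1979), 613--619.

\bibitem{MXZ} L. Mytnik, J. Xiong, O. Zeitouni, Snake representation of a superprocess in random environment. arXiv:1101.3626.

\bibitem{Si} Ya.G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium. \textit{Theory Probab. Appl.} 27 (1982), 256--268.

\bibitem{Ta} H. Tanaka, Time reversal of random walks in one-dimension. \textit{Tokyo J. Math.} 12 (1989), 159--174.

\bibitem{Va} V.A. Vatutin, Reduced branching processes in random environment: the critical case. \textit{Theory Probab. Appl.} 47 (2003), 99--113.

\bibitem{VDpath} V.A. Vatutin, E.E. Dyakonova, Path to survival for the critical branching processes in a random environment. arXiv:1603.03199.

\bibitem{VD} V.A. Vatutin, E.E. Dyakonova, How many families survive for a long time. arXiv:1608.08062.

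\end{thebibliography}

\end{document}
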